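\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ren}{{\mathbb R^N}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\Hm}{{\dot H^{-s}}}
\newcommand{\proof}{\noindent{\sl Proof.}\ }
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}
\title{\textbf{Sharp Asymptotics in the Mesa Problem\\ for the Fractional Porous Medium Equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the limit $m\to\infty$ in the equation
$$
u_t+(-\Delta)^s(u^m)=0,\qquad x\in\ren,\ t>0,
$$
where $0<s\le1$ and the initial datum is an arbitrary finite nonnegative measure. The solutions converge in $L^1$ to the solution of an obstacle problem. For every datum the error in $\dot H^{-s}$ is $O(\log m/m)$, and its leading term is given by the torsion function of the mesa. When the height of the mesa is suitably lowered the error becomes $O(1/m)$, and we compute this term too. In $L^1$ we find the optimal rate in terms of the modulus of continuity of the datum. For $s=1$ the results replace the known rate $m^{-1/2}$, in $\dot H^{-1}$ and in the Wasserstein distance, by the exact one. For $s<1$ they show that the Barenblatt solution is not extremal for the smoothing effect when $m$ is large.
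\end{abstract}

\section{The mesa limit of the FPME and its rate}

We study how the solutions $u_m$ of the fractional porous medium equation (FPME)
\begin{equation}\label{eq}
u_t+(-\Delta)^s(u^m)=0,\qquad x\in\ren,\ t>0,
\end{equation}
approach their limit as $m\to\infty$. The dimension $N\ge1$ and the order $0<s\le1$ are fixed, so the standard porous medium equation (PME) is included. The initial condition is
\begin{equation}
u(\cdot,0)=\mu,
\end{equation}
where $\mu$ is any nonnegative Borel measure of finite mass $M>0$.

For $s=1$ the limit has been known since the 1980s \cite{EHKO,CF,BBH}. The part of an integrable datum that lies above the level $1$ is redistributed instantly, and the resulting stationary profile, the mesa, is determined by a variational inequality. The time scale of this collapse was explained in an abstract setting in \cite{BEG}. The fractional case was taken up by V\'azquez \cite{V}, whose paper is our starting point. Its main result identifies the limit of the Barenblatt solutions, $\mu=M\delta_0$, through an obstacle problem. The mesa acquires a tail, and $mt\,u_m^m$ tends to a multiple of $(R^2-|x|^2)_+^s$. For integrable data that paper obtains limits along subsequences and leaves their identification open. It gives no rate.

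The rates that we know of concern $s=1$ and data that do not collapse. Alexander, Kim and Yao \cite{AKY} obtained $m^{-1/24}$ in the Wasserstein distance $W_2$. The best bound so far is $m^{-1/2}$. It was proved in $\dot H^{-1}$ by David, D\k{e}biec and Perthame \cite{DDP} and in $W_2$ by David, M\'esz\'aros and Santambrogio \cite{DMS}, and it was recovered for the PME itself in \cite{CGS}. The first three of these works allow drift or source terms, which we do not consider. For stationary states under a confining drift, Pinheiro and Santambrogio \cite{PS} proved the exact order $1/m$ and asked whether it persists for time-dependent solutions.

We determine here both the limit and the size of the error, with no assumption on $\mu$. For every level $\lambda>0$ an obstacle problem produces a redistribution $U_\lambda\le\lambda$ of $\mu$, and $u_m(t)\to u_\infty:=U_1$ in $L^1$ (Theorem \ref{t.limit}). Let $E=\{u_\infty=1\}$ be the top of the mesa. Let $T$ be its torsion function, that is, $(-\Delta)^sT=1$ in $E$ and $T=0$ outside. Our main result, Theorem \ref{t.exp}, states that for every $\mu$ and every $t>0$ we have $mt\,u_m^m\to T$ and
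\begin{equation}\label{main}
u_m(t)=u_\infty-\frac{\log m}{m}\,(-\Delta)^sT+o\Big(\frac{\log m}{m}\Big)\qquad\mbox{in }\Hm(\ren).
\end{equation}
The logarithm comes only from the height of the mesa. With $\lambda_m=((m-1)t)^{-1/(m-1)}$ we have
\begin{equation}\label{main2}
u_m(t)=U_{\lambda_m}+\frac1m\,(-\Delta)^sZ+o\Big(\frac1m\Big)\qquad\mbox{in }\Hm(\ren),
\end{equation}
where $(-\Delta)^sZ=\log T$ in $E$ and $Z=0$ outside. Both formulas rest on a pointwise estimate for the time integral of $u_m^m$, valid at all times (Theorem \ref{t.point}). No regularity of the free boundary is needed.

Section \ref{s.other} treats other distances. In $L^1$ there is no rate valid for all data. We give a bound in terms of the modulus of continuity of $\mu$ and prove that it is optimal. It is of order $\log m/m$ for $BV$ functions and for Dirac masses. For $s=1$ we also prove that $\frac m{\log m}W_2(u_m(t),u_\infty)\to\|\nabla T\|_2$. Hence, in the absence of drift, the order $1/m$ considered in \cite{PS} fails by exactly a logarithm. In Section \ref{s.symm} we find the limit of the best constant in the $L^1$--$L^\infty$ smoothing effect. This sharpens the negative result on symmetrization of \cite{V}.

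\medskip

\noindent{\sc Notations.} We write $L=(-\Delta)^s$, $\cE(f,g)=\int L^{1/2}f\,L^{1/2}g$, and $[g]=\cE(g,g)^{1/2}$ for the energy norm. The norm of $\Hm$ is $\|L^{-1/2}\cdot\|_2$, so that $\|Lg\|_\Hm=[g]$. We put $D_eg=g(\cdot+e)-g$. Inequalities between functions and inclusions between sets hold up to null sets. Throughout, $m\ge3$, and constants $C$ never depend on $m$. We often omit the index $m$.

\section{A model computation for the standard PME}

The form of \eqref{main} and \eqref{main2} can be guessed from the explicit case $s=1$, $\mu=M\delta_0$. The Barenblatt solution satisfies
$$
(m-1)t\,u_m^{m-1}=\frac{(m-1)^2}{2m\,(N(m-1)+2)}\,\big(R_m(t)^2-|x|^2\big)_+,
$$
where $R_m(t)\to R$ and $|B_R|=M$. The right-hand side tends to the torsion function of the ball, $T=(R^2-|x|^2)_+/(2N)$. Taking roots we get, for $|x|<R$,
$$
u_m=\lambda_m\Big(1+\frac{\log T}{m}+o\Big(\frac1m\Big)\Big),\qquad 1-\lambda_m\sim\frac{\log m}m .
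$$
So the solution is much closer to a mesa of height $\lambda_m$ than to the mesa of height $1$. This suggests studying all heights at once.

\section{Review of the basic theory. Estimates uniform in $m$}

\noindent{\sl The linear operator.} The semigroup $P_\tau=e^{-\tau L}$ acts by convolution with a probability density $K_\tau$, and
$$
\|K_\tau\|_\infty=c_0\tau^{-N/2s},\qquad \|\nabla K_\tau\|_1=C\tau^{-1/2s},\qquad \int_{|x|>R}K_\tau\le C\tau R^{-2s}.
$$
Put $A_\tau=\frac1\tau\int_0^\tau P_\sigma\,d\sigma$ and $\cD=\{g\in L^1:\ Lg\in L^1\}$, with $L$ taken in the sense of distributions. For $g\in\cD$ we have
\begin{equation}\label{dynkin}
g-P_\tau g=\tau A_\tau Lg,\qquad \int Lg=0 .
\end{equation}
If moreover $Lg$ is bounded, then $g\in L^\infty\cap H^{2s}$ and $\cE(g,\phi)=\int\phi\,Lg$ for all $\phi\in H^s$.

For $g\in\cD$, $c\ge0$ and $0\le\psi\in C_b^2$, Kato's inequality reads
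\begin{equation}\label{kato}
\int(g-c)_+\,L\psi\le\int_{\{g>c\}}\psi\,Lg .
\end{equation}
It follows from $(I-P_\tau)(g-c)_+\le\chi_{\{g>c\}}(I-P_\tau)g$ on dividing by $\tau\to0$. It yields the {\sl maximum principle}: if $Lg\le0$ on $\{g>c\}$, then $g\le c$. Indeed, the choices $\psi=1\pm\cos(\xi\cdot x+\alpha)$ show that the Fourier transform of $(g-c)_+$ vanishes for $\xi\ne0$.

We also use the standard inequalities $\cE(g,g_+)\ge[g_+]^2$ and $[\,|g|\,]\le[g]$, and the Faber--Krahn inequality
\begin{equation}\label{FK}
\|g\|_2\le C\,|\{g\ne0\}|^{s/N}\,[g],\qquad g\in H^s .
\end{equation}

\medskip

\noindent{\sl Bounded data.} Let $0\le f\in L^1\cap L^\infty$ have mass $M$. The following facts are found in \cite{PQRV} for $s<1$ and in \cite{Vbook} for $s=1$. Equation \eqref{eq} has a unique strong solution $u\in C([0,\infty);L^1)$ with datum $f$. It is nonnegative, bounded, continuous for $t>0$, and has mass $M$. The flow is a contraction in $L^1$. The solution is the limit in $L^1$, locally uniformly in time, of the scheme
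\begin{equation}\label{scheme}
v_j+\ve L(v_j^m)=v_{j-1},\qquad v_0=f,\qquad 0\le v_j\le\|f\|_\infty ,
\end{equation}
as $\ve\to0$. Finally, the B\'enilan--Crandall estimates \cite{BC} hold:
\begin{equation}\label{BC}
u_t\ge-\frac{u}{(m-1)t},\qquad \|u_t\|_1\le\frac{2M}{(m-1)t}.
\end{equation}

As in \cite{V}, we work with the two functions
$$
p(t)=(m-1)t\,u^m(t),\qquad h(t)=\int_0^tu^m(\sigma)\,d\sigma .
$$
If $\mu$ denotes the initial datum, they satisfy
\begin{gather}
u(t)+Lh(t)=\mu,\label{inteq}\\
p-P_\tau p\le\tau A_\tau u\qquad(\tau>0),\label{sub}\\
h(t)-h(t')\le p(t)\,\big((t/t')^{1/(m-1)}-1\big)\qquad(0<t'\le t).\label{mono}
\end{gather}
The first is the integrated equation. The second follows from \eqref{dynkin} and $Lp=-(m-1)t\,u_t\le u$. For the third, integrate the inequality $u^m(\sigma)\le(t/\sigma)^{m/(m-1)}u^m(t)$, $\sigma\le t$, which is a consequence of \eqref{BC}.

\medskip

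\noindent{\sl Measure data.} Let $C_0=2(2c_0)^{2s/N}$. Define a height $b_m(t)$ and a length $\ell=\ell_m(t)$ by
\begin{equation}\label{defb}
(m-1)t\,b_m(t)^{m-1}=C_0\,\ell^{2s},\qquad \ell^N=M/b_m(t).
\end{equation}
Then $\ell$ is a multiple of $t^\beta$, where $\beta=1/(N(m-1)+2s)$, and $(m-1)\beta\ge1/(N+1)$. For fixed $t$,
\begin{equation}\label{basym}
1-b_m(t)\sim\frac{\log m}{m}\qquad\mbox{as }m\to\infty .
\end{equation}
Write $\mu=f\,dx+\nu$ with $\nu$ singular, and define the {\sl modulus} of $\mu$ by
$$
\Theta_\mu(\delta)=\sup_{|e|\le\delta}\|D_ef\|_1+\int\min\Big\{1,\frac{\nu(B_\delta(x))}{|B_\delta|}\Big\}\,dx .
$$
For any compact set $F$ the last term is at most $|F+B_\delta|+\nu(F^c)$. Hence $\Theta_\mu(\delta)\to0$ as $\delta\to0$ for every $\mu$. It decays like a power if, for instance, $f\in BV$ and $\nu$ is carried by a compact set of upper box dimension less than $N$. We put $\theta=2s/(1+2s)$ and $\kappa=(1+2s)/\theta$.

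\begin{prop}\label{p.est}
Let $\eta_n$ be standard mollifiers. A subsequence of the solutions with data $\eta_n*\mu$ converges in $C((0,\infty);L^1)$. Every limit $u$ is continuous for $t>0$, has mass $M$, and satisfies \eqref{inteq}--\eqref{mono}. Moreover, with $C=C(N,s)$,
\begin{gather}
\|u(t)\|_\infty\le b_m(t),\qquad p(t)\le C_0\ell^{2s}u(t),\qquad \|h(t)\|_1\le CM\ell^{2s},\label{sup}\\
\|D_ep(t)\|_1+\int_0^t\|D_eu^m(\sigma)\|_1\,d\sigma\le CM\ell^{2s-\theta}|e|^\theta .\label{modp}
\end{gather}
For $0<\delta<1$, $|e|\le\delta^\kappa$ and $R>0$,
\begin{equation}\label{modu}
\|D_eu(t)\|_1\le C\,(\Theta_\mu(\delta)+\delta),\qquad
\int_{|x|>2R}u(t)\le\mu(\{|x|\ge R\})+CR^{-2s},
\end{equation}
where now $C$ also depends on $M$ and on upper and lower bounds for $b_m(t)$.
\end{prop}

\proof In steps (i)--(iii), $u$ is the solution with datum $\mu_n=\eta_n*\mu$.

(i) {\sl The upper bound.} Deducing smoothing from time monotonicity is a known device, see \cite{BE}. Let $a=\|u(t)\|_\infty$. By \eqref{sub},
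$$
(m-1)t\,a^m\le(m-1)t\,a^{m-1}c_0\tau^{-N/2s}M+\tau a .
$$
The choice $\tau=(2c_0M/a)^{2s/N}$ gives $(m-1)t\,a^{m-1}\le C_0(M/a)^{2s/N}$. This means that $a\le b_m(t)$, and the bound for $p$ follows. The bound for $h$ comes from
\begin{equation}\label{timeint}
\int_0^t\ell(\sigma)^q\,\frac{d\sigma}{(m-1)\sigma}\le\frac{N+1}{q}\,\ell(t)^q,\qquad q>0 .
\end{equation}

(ii) {\sl Translations of $p$.} The function $p-P_\tau p$ has zero integral, so \eqref{sub} gives $\|p-P_\tau p\|_1\le2\tau M$. Therefore
$$
\|D_ep\|_1\le4\tau M+C|e|\,\tau^{-1/2s}M\ell^{2s}.
$$
Take $\tau=\ell^{2s}(|e|/\ell)^\theta$ to bound the first term of \eqref{modp}. The second is then bounded by \eqref{timeint}, since $\theta<2s$.

(iii) {\sl Translations of $u$.} We use a weighted $L^1$ estimate, in the spirit of \cite{BV}. The functions $D_eu$ and $D_eu^m$ have the same sign. So \eqref{kato}, applied to $\pm D_eu^m$, gives
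$$
\frac d{dt}\int\psi\,|D_eu|\le\int|L\psi|\,|D_eu^m|,\qquad 0\le\psi\in C_c^\infty .
$$
Take for $\psi$ the translates of a mollifier $\rho_\delta$ supported in $B_\delta$. We get
$$
\rho_\delta*|D_eu(t)|\le\rho_\delta*|D_e\mu_n|+|L\rho_\delta|*\int_0^t|D_eu^m|\,d\sigma .
$$
The left-hand side is also at most $b_m(t)$. Integrating in $x$ and using \eqref{modp},
$$
\|D_eu(t)\|_1\le\int\min\{b_m(t),\ \rho_\delta*|D_e\mu_n|\}\,dx+C\delta^{-2s}|e|^\theta .
$$
The last term is at most $C\delta$. Since $|D_e\mu_n|\le\eta_n*|D_e\mu|$, the integral is at most
$$
\|D_ef\|_1+2\int\min\{b_m(t),\rho_\delta*\nu\}+2M\|\eta_n*\rho_\delta-\rho_\delta\|_1\le C\Theta_\mu(\delta)+o(1),
$$
where $o(1)\to0$ as $n\to\infty$, uniformly in $e$. The tail estimate, with $\mu_n$ in place of $\mu$, follows by testing \eqref{inteq} with a rescaled cutoff function and using \eqref{sup}.

(iv) {\sl The limit $n\to\infty$.} Step (iii) gives compactness in $L^1$ at each $t>0$, and \eqref{BC} gives equicontinuity in time. The functions $h$ converge in $L^1$ too, because the contribution of small times is uniformly small by \eqref{sup}. All the estimates pass to the limit. By the contraction property, after any positive time the limit is a solution with bounded datum, so it is continuous. \qed

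From now on $u_m$ denotes any such limit. For $\mu\in L^1$ it is the usual solution, and for $\mu=M\delta_0$ it is the Barenblatt solution \cite{VBar}. Uniqueness for general measures is studied in \cite{GMP}; we do not need it.

\section{The limit for measure data. Obstacle problem}

Given $\lambda>0$, the {\bf Obstacle Problem} is to find $U_\lambda,H_\lambda\in L^1(\ren)$ such that
\begin{equation}\label{OP}
U_\lambda+LH_\lambda=\mu,\qquad 0\le U_\lambda\le\lambda,\qquad H_\lambda\ge0,\qquad H_\lambda(\lambda-U_\lambda)=0 .
\end{equation}
For $s=1$ this is partial balayage \cite{GS}. It also describes the scaling limit of the divisible sandpile, see \cite{LP}, and \cite{FJ} for a long-range version. The next lemma is the least action principle of that theory.

\begin{lem}\label{l.min}
Let $(U_\lambda,H_\lambda)$ solve \eqref{OP}. If $v,g\in L^1$ satisfy $v+Lg=\mu$, $v\le\lambda$ and $g\ge0$, then $H_\lambda\le g$.
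\end{lem}

\proof We have $H_\lambda-g\in\cD$. Where this function is positive, $U_\lambda=\lambda$, so that $L(H_\lambda-g)=v-\lambda\le0$. Apply the maximum principle. \qed

\begin{thm}\label{t.limit}
Problem \eqref{OP} has a unique solution for every $\lambda>0$. If $t_m^{-1/m}\to\lambda$, then $u_m(t_m)\to U_\lambda$ in $L^1(\ren)$. In particular, $u_m(t)\to u_\infty:=U_1$ in $L^1(\ren)$ for every $t>0$.
\end{thm}

\proof Uniqueness follows from Lemma \ref{l.min}. By \eqref{defb} we have $b_m(t_m)\to\lambda$. By Proposition \ref{p.est}, along a subsequence, $u_m(t_m)\to U$ in $L^1$ and $h_m(t_m)\to H$ in $L^1_{loc}$, and both converge a.e. We have $0\le U\le\lambda$ and $0\le H\in L^1$. Equation \eqref{inteq} passes to the limit, because $h_m(t_m)$ is bounded in $L^1$ and $L\psi$ vanishes at infinity for $\psi\in C_c^\infty$.

It remains to show that $H=0$ on $\{U<\lambda\}$. On this set
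$$
p_m(t_m)=C_0\ell^{2s}\big(u_m(t_m)/b_m(t_m)\big)^{m-1}u_m(t_m)\to0 .
$$
For $0<\ve<1$, \eqref{mono} gives $h_m(t_m)\le h_m(\ve^{m-1}t_m)+p_m(t_m)/\ve$. Fatou's lemma and \eqref{sup} then yield
$$
\int_{\{U<\lambda\}}H\le\liminf\|h_m(\ve^{m-1}t_m)\|_1\le C\ve^{2s/(N+1)} .
$$
Let $\ve\to0$. Thus $(U,H)$ solves \eqref{OP}, and by uniqueness the whole family converges. \qed

The proof also shows that $\int U_\lambda=M$, that $\|H_\lambda\|_1\le CM(M/\lambda)^{2s/N}$, and that $u_\infty$ satisfies \eqref{modu}.

\begin{lem}\label{l.level}
Let $0<a<b$ and $g_{a,b}=(H_a-H_b)/(b-a)$. Then $g_{a,b}\ge0$, it vanishes outside $\{U_a=a\}$, and
$$
[g_{a,b}]^2\le\int g_{a,b},\qquad \|U_a-U_b\|_\Hm\le C(b-a)(M/a)^{\frac12+\frac sN}.
$$
Moreover, $U_b\le U_a$ on $\{H_a=0\}$, and $\|U_a-U_b\|_1\le2M(b-a)/a$.
\end{lem}

\proof Write $g=g_{a,b}$. Lemma \ref{l.min} gives $g\ge0$. We have $(b-a)Lg=U_b-U_a$. On $\{g>0\}$ we have $H_a>0$, hence $U_a=a$ and $Lg\le1$. This set has measure at most $M/a$. Therefore $[g]^2\le\int g\le C(M/a)^{1/2+s/N}[g]$, by \eqref{FK}. On $\{g=0\}$, \eqref{dynkin} gives $A_\tau Lg\le0$, and letting $\tau\to0$ we get $Lg\le0$ there. Since $\int Lg=0$, it follows that $\|Lg\|_1\le2M/a$. \qed

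\section{A pointwise estimate and the universal rate}

Lemma \ref{l.min} bounds $h$ from below. The following lemma bounds it from above.

\begin{lem}\label{l.up}
For all $\lambda,t>0$ we have $h(t)\le H_\lambda+t\lambda^m$.
\end{lem}

\proof Run the scheme \eqref{scheme} with $f=\eta_n*\mu$, and put
$$
g_j=\ve\sum_{i=1}^jv_i^m-\eta_n*H_\lambda\in\cD .
$$
Then $g_0\le0$ and $Lg_j=\eta_n*U_\lambda-v_j\le\lambda-v_j$. Suppose that $g_{j-1}\le(j-1)\ve\lambda^m$. On the set $\{g_j>j\ve\lambda^m\}$ we have $\ve v_j^m=g_j-g_{j-1}>\ve\lambda^m$, so $Lg_j<0$ there. By the maximum principle, $g_j\le j\ve\lambda^m$. So this holds for all $j$. Let $\ve\to0$ and then $n\to\infty$. \qed

\begin{thm}\label{t.point}
Let $t>0$ and $b\ge\|u_m(t)\|_\infty$. Put $\Lambda=(m-1)\log(b/u_m(t))$, which takes values in $[0,\infty]$. Then
\begin{equation}\label{point}
0\le h_m(t)-H_b\le t\,b^m(1+\Lambda)e^{-\Lambda}\le t\,b^{m-1}(1+\Lambda)e^{-\Lambda/2}\,u_m(t),
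\end{equation}
and
\begin{equation}\label{energy}
\|u_m(t)-U_b\|_\Hm^2\le\frac{3Mt\,b^m}{m-1}.
\end{equation}
Consequently, with $b=b_m(t)$, we have at all times
\begin{equation}\label{univ}
\|u_m(t)-U_b\|_\Hm\le\frac{C(N,s)}{m}\,M^{\frac12+\frac sN}\,b^{\frac12-\frac sN}.
\end{equation}
Also, $\|u_m(t)-u_\infty\|_\Hm\le C(N,s,M,t)\,\log m/m$.
\end{thm}

\proof (i) {\sl The pointwise bound.} Let $u=u_m(t)$ and $g=h(t)-H_b$. Lemma \ref{l.min} gives $g\ge0$. By Lemma \ref{l.up} at time $t'$ and by \eqref{mono},
\begin{equation}\label{twotimes}
h(t)-H_\lambda\le t'\lambda^m+p(t)\big((t/t')^{1/(m-1)}-1\big),\qquad 0<t'\le t,\quad\lambda>0 .
\end{equation}
Take $\lambda=b$. The right-hand side is continuous in $t'$, so for a.e.\ $x$ the inequality holds for all $t'$ at once. We may therefore choose $t'=te^{-\Lambda(x)}$, or let $t'\to0$ if $u(x)=0$. This gives
$$
g\le t\,b^me^{-\Lambda}+(m-1)t\,u^{m-1}(b-u).
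$$
Now use the three relations
\begin{equation}\label{elem}
u^{m-1}=b^{m-1}e^{-\Lambda},\qquad b-u\le\frac{b\Lambda}{m-1},\qquad b\,e^{-\Lambda/2}\le u .
\end{equation}
They yield \eqref{point}.

(ii) {\sl The energy bound.} We have $Lg=U_b-u\le b-u$. Hence
\begin{equation}\label{gL}
[g]^2=\int g\,(U_b-u)\le\frac b{m-1}\int g\Lambda .
\end{equation}
Since $\Lambda(1+\Lambda)e^{-\Lambda/2}\le3$, \eqref{point} gives \eqref{energy}. Then \eqref{univ} follows from \eqref{defb}. The last assertion follows from \eqref{univ}, \eqref{basym} and Lemma \ref{l.level}. \qed

\noindent{\bf Remark.} If $\mu\le dx$, then $u_\infty=\mu$ and there is no collapse. The choice $b=1$ in \eqref{energy} gives a rate $m^{-1/2}$. The choice $b=\min\{1,b_m(\sigma)\}$ at time $\sigma$ gives the rate $\log m/m$, uniformly for $0<\sigma\le t$.

\section{The first terms of the expansion. Torsion function}

Let $E=\{u_\infty=1\}$, so that $|E|\le M$, and write $H=H_1$. No regularity of $E$ is available, so we use the space
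$$
V=\{\phi\in H^s(\ren):\ \phi=0\mbox{ a.e. outside }E\}.
$$
By \eqref{FK} it is a Hilbert space under $\cE$. The {\sl torsion function} $T\in V$ is defined by $\cE(T,\phi)=\int\phi$ for all $\phi\in V$. It is nonnegative, and we put $E_+=\{T>0\}$.

\begin{thm}\label{t.exp}
Let $\mu$ be any finite nonnegative measure, let $t>0$, and put $\lambda_m=((m-1)t)^{-1/(m-1)}$. As $m\to\infty$ the following hold.

{\rm (a)} $p_m(t)\to T$ in $L^1$ and in the energy norm, and $\|p_m(t)\|_\infty\to\|T\|_\infty$.

{\rm (b)} $\frac m{\log m}\,(u_\infty-u_m(t))\to LT$ strongly in $\Hm$. In particular,
$$
\frac m{\log m}\,\|u_m(t)-u_\infty\|_\Hm\to\Big(\int T\Big)^{1/2}.
$$

{\rm (c)} There is a unique $Z\in V$ with $\cE(Z,\phi)=\int_{E_+}\phi\log T$ for all $\phi\in V$, and $m\,(u_m(t)-U_{\lambda_m})\to LZ$ strongly in $\Hm$.
\end{thm}

We need two lemmas.

\begin{lem}\label{l.tors}
{\rm (i)} Every $\phi\in V$ vanishes outside $E_+$.

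{\rm (ii)} Let $0\le g_n\in H^s\cap L^1$ be bounded in $L^2$. Suppose that $[g_n]^2\le\int g_n$, that $\int_{E^c}g_n\to0$, and that $\liminf g_n\ge T$ a.e. Then $g_n\to T$ in $L^1$ and in the energy norm.
\end{lem}

\proof (i) Let $Y\in V$ represent the functional $\phi\mapsto\int_{E\setminus E_+}\phi$. Then $Y\ge0$ and $\int Y=\cE(T,Y)=\int_{E\setminus E_+}T=0$. So the functional is zero. Apply it to $|\phi|$.

(ii) Since $|E|<\infty$, the sequence is bounded in $L^1$, hence in $H^s$. A subsequence converges weakly in $H^s$, a.e., and in $L^1$, to some $g\in V$ with $g\ge T$. We have $\cE(g_n,T)\to\cE(g,T)=\int g$ and $[T]^2=\int T$. Therefore
$$
\limsup\,[g_n-T]^2\le\int g-2\int g+\int T\le0 .
$$
So $g=T$, and the whole sequence converges. \qed

\begin{lem}\label{l.der}
For $0<a<b\le1$ we have $g_{a,b}\ge T$, and $U_b=b$ on $E_+$. Moreover, $g_{a,b}\to T$ in the energy norm when $a\to1$, $a<b\le1$.
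\end{lem}

\proof Suppose that $U_b=b$ on $E_+$, which is true for $b=1$. For $0\le\phi\in V$, Lemma \ref{l.tors}(i) gives
$$
\cE(g_{a,b},\phi)=\int\phi\,\frac{b-U_a}{b-a}\ge\int\phi=\cE(T,\phi).
$$
The choice $\phi=(T-g_{a,b})_+$ yields $g_{a,b}\ge T$. The case $b=1$ shows that $H_a>0$, and so $U_a=a$, on $E_+$ for every $a<1$. Hence the argument applies to every $b\le1$.

By Lemma \ref{l.level} and \eqref{FK}, $g_{a,b}$ is bounded in $L^2$ as $a\to1$. If $a>1-\ve/2$, then
$$
\{U_a=a\}\setminus E\subset\{1-\ve<u_\infty<1\}\cup\{|U_a-u_\infty|\ge\ve/2\}.
$$
Since $U_a\to u_\infty$ in $L^1$, the measure of the left-hand side tends to $0$. Thus $\int_{E^c}g_{a,b}\to0$, and Lemma \ref{l.tors}(ii) applies. \qed

\noindent{\sl Proof of Theorem \ref{t.exp}.} Write $u=u_m(t)$, $p=p_m(t)$ and $h=h_m(t)$. In the first two steps $b=b_m(t)$, and $m$ is so large that $b<1$ and $mt>1$.

(i) {\sl Proof of {\rm (a)}.} We check the hypotheses of Lemma \ref{l.tors}(ii). By \eqref{sup}, $p$ is bounded in $L^1\cap L^\infty$. By \eqref{sub}, $\tau^{-1}\int p\,(p-P_\tau p)\le\int p$. Letting $\tau\to0$ we find that $p\in H^s$ and $[p]^2\le\int p$. Next, $p\le C(u/b)^{m-1}u$, where $u\to u_\infty$ in $L^1$ and $b\to1$. Hence $\int_{E^c}p\to0$.

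For the lower bound, combine Lemma \ref{l.der}, the inequality $H_b\le h$, and \eqref{twotimes} with $\lambda=1$ and $t'=1/m$:
$$
(1-b)\,T\le H_b-H\le h-H\le\frac1m+p\,\big((mt)^{1/(m-1)}-1\big).
$$
Both $1-b$ and the last bracket are asymptotic to $\log m/m$. Therefore $\liminf p\ge T$, and the lemma gives $p\to T$.

This convergence implies $\liminf\|p\|_\infty\ge\|T\|_\infty$. Also, $p\le P_\tau p+\tau$ by \eqref{sub}, and $P_\tau p\to P_\tau T$ uniformly. So $\limsup\|p\|_\infty\le\|T\|_\infty+\tau$ for every $\tau>0$.

(ii) {\sl Proof of {\rm (b)}.} We have $u_\infty-u=(1-b)Lg_{b,1}+(U_b-u)$. The last term is $O(1/m)$ in $\Hm$ by \eqref{univ}. Conclude by \eqref{basym} and Lemma \ref{l.der}.

(iii) {\sl Proof of {\rm (c)}: compactness.} Fix $Q>\max\{1,C_0M^{2s/N}\}$, and let now $b=\lambda_mQ^{1/(m-1)}$. Then $(m-1)t\,b^{m-1}=Q$. For large $m$ we have $\lambda_m<b<1$ and $b\ge b_m(t)$. Put $G=(m-1)(h-H_b)$. By \eqref{point} and \eqref{gL},
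$$
0\le G\le Q(1+\Lambda)e^{-\Lambda},\qquad G\,(1+\Lambda)\le Cu,\qquad [G]^2\le\int G\Lambda .
$$
So $G$ is bounded in $H^s$. Pass to a subsequence along which $G\to Y$ weakly in $H^s$ and a.e., and $u\to u_\infty$, $p\to T$ a.e.

Since $Qe^{-\Lambda}=p/u$, we have $\Lambda\to k:=\log(Q/T)\ge0$ on $E_+$, and $\Lambda\to\infty$ on $E\setminus E_+$. Outside $E$ also $\Lambda\to\infty$, because $u/b\to u_\infty<1$. Hence $Y$ vanishes outside $E_+$, and $0\le Y\in V$. Dominated convergence, with the majorants $Cu$ converging in $L^1$, gives
\begin{equation}\label{Gup}
\limsup\,[G]^2\le\int_{E_+}kY .
\end{equation}

(iv) {\sl Proof of {\rm (c)}: identification.} Let $0\le\phi\in V$. Since $U_b=b$ on $E_+$,
$$
\cE(G,\phi)=\int_{E_+}\phi\,(m-1)(b-u).
$$
The factor $(m-1)(b-u)=(m-1)b\,(1-e^{-\Lambda/(m-1)})$ is nonnegative and tends to $k$. By Fatou's lemma,
\begin{equation}\label{Glow}
\cE(Y,\phi)\ge\int_{E_+}k\phi .
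\end{equation}
Applying this to $|\phi|$, we see that $\phi\mapsto\int_{E_+}k\phi$ is a bounded functional on $V$. Let $W\in V$ represent it. Then $W\ge0$, and \eqref{Gup} and \eqref{Glow} give $\limsup[G]^2\le\cE(Y,W)$ and $\cE(Y,W)\ge[W]^2$. Therefore
$$
\limsup\,[G-W]^2\le[W]^2-\cE(Y,W)\le0 .
$$
The limit $W$ does not depend on the subsequence. Finally, $(m-1)(b-\lambda_m)\to\log Q$, so Lemma \ref{l.der} yields
$$
(m-1)(H_{\lambda_m}-h)=(m-1)(b-\lambda_m)\,g_{\lambda_m,b}-G\ \to\ T\log Q-W
$$
in the energy norm. The limit satisfies the equation that defines $Z$. Since $u-U_{\lambda_m}=L(H_{\lambda_m}-h)$, this proves (c). \qed

\noindent{\bf Remarks.} (1) For $\lambda>1$ we have $H-H_\lambda\in V$, and $H_\lambda\to0$ in $L^1$ as $\lambda\to\infty$. So Lemma \ref{l.tors}(i) gives $\{H>0\}\subset E_+$. Likewise, every ball contained in $E$ is contained in $E_+$. Thus the limit in (b) is nonzero whenever there is a collapse, that is, $u_\infty\ne\mu$, and also whenever $E$ contains a ball.

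\noindent(2) It follows that $E_+=E$ if $E$ is open up to a null set. The equality also holds for the datum $c\mu$, for all but countably many $c>0$. Indeed, Lemma \ref{l.level} gives $\{U_b=b\}\subset\{H_a>0\}$ for $a<b$. So the sets $\{U_\lambda=\lambda,\ H_\lambda=0\}$ are pairwise disjoint, and all but countably many are null. The mesa of height $1$ for $\mu/\lambda$ is $U_\lambda/\lambda$.

\noindent(3) The Barenblatt solution is radial and nonincreasing \cite{VBar}. In that case $E$ is a ball $B_R$, with $R>0$ by (1). By Getoor's formula \cite{Ge},
\begin{equation}\label{getoor}
T=c_{N,s}\,(R^2-|x|^2)_+^s,\qquad c_{N,s}=\frac{\Gamma(N/2)}{4^s\,\Gamma(1+s)\,\Gamma(N/2+s)} .
\end{equation}
Thus (a) contains the limit profile found in \cite{V}. Here $Z\ne0$, so the error $1/m$ in (c) is attained.

\section{Rates in other distances}\label{s.other}

\subsection{The rate in $L^1$}

\begin{thm}\label{t.L1}
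Let $t>0$. For every $\mu$, with $C=C(N,s,M,t)$,
\begin{equation}\label{L1}
\|u_m(t)-u_\infty\|_1\le C\inf_{0<\delta\le1/m}\Big(\Theta_\mu(\delta)+\frac{\log(1/\delta)}m\Big).
\end{equation}
Moreover, $\liminf\frac m{\log m}\|u_m(t)-u_\infty\|_1\ge2|E|$. If $\Theta_\mu(\delta)=O(\delta^\gamma)$ for some $\gamma>0$, the error is $O(\log m/m)$. If in addition $E_+=E$, then
$$
\lim_{m\to\infty}\frac m{\log m}\,\|u_m(t)-u_\infty\|_1=2|E| .
$$
In particular, this formula holds for the Barenblatt solutions.
\end{thm}

\proof We may assume that $b_m(t)\le1$, since this holds for $m\ge m_0(N,s,M,t)$. Put $u=u_m(t)$ and $d=u_\infty-u$. Since $\int d=0$, we have $\|d\|_1=2\int d_+\ge2(1-b_m(t))|E|$. This proves the lower bound.

(i) {\sl The region where $u$ is not close to $1$.} Apply Theorem \ref{t.point} with $b=1$. The function $g=h(t)-H$ satisfies $Lg=d$ and $0\le g\le Ce^{-\Lambda/3}u$. By \eqref{dynkin}, $A_\tau d\le g/\tau$. Hence, on the set $S=\{\Lambda\ge k\}$,
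$$
\int_Sd_+\le\|d-A_\tau d\|_1+C\tau^{-1}e^{-k/3}.
$$
Both $u$ and $u_\infty$ satisfy \eqref{modu}. Splitting the kernel of $A_\tau$ at the radius $\delta^\kappa$, we get
$$
\|d-A_\tau d\|_1\le C(\Theta_\mu(\delta)+\delta)+C\tau\delta^{-2s\kappa}.
$$
Choose $\tau=\delta^{1+2s\kappa}$ and $k=6(1+s\kappa)\log(1/\delta)$. Then
\begin{equation}\label{onS}
\int_Sd_+\le C(\Theta_\mu(\delta)+\delta).
\end{equation}

(ii) {\sl The remaining region.} If $k>m-1$, the bound \eqref{L1} for this $\delta$ is trivial. Otherwise, outside $S$ we have $u\ge e^{-1}$, and $d\le1-u\le k/(m-1)$ by \eqref{elem}. So $|S^c|\le eM$, and $\int_{S^c}d_+\le Ck/m$. Since $\delta\le\log(1/\delta)/m$ for $\delta\le1/m$, this proves \eqref{L1}.

(iii) {\sl The exact constant.} Let $\Theta_\mu(\delta)=O(\delta^\gamma)$ with $\gamma\le1$, and take $\delta=m^{-1/\gamma}$. Then \eqref{onS} is $O(1/m)$, and $\frac m{\log m}d_+$ is bounded on $S^c$. The part of $S^c\setminus E$ where $d>0$ lies in $\{1-k/(m-1)<u_\infty<1\}$, whose measure tends to $0$. On $E=E_+$ we have
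$$
m\log u=\log p-\log((m-1)t),
$$
and $p\to T>0$ in measure. So $\frac m{\log m}(1-u)\to1$ in measure on $E$. By bounded convergence, $\limsup\frac m{\log m}\int d_+\le|E|$. \qed

\subsection{Optimality of the $L^1$ estimate}

In contrast with the rate in $\Hm$, the rate in $L^1$ does depend on the datum. The dependence in \eqref{L1} is the correct one.

\begin{prop}
{\rm (a)} Given any $\ve_m\to0$, there is a characteristic function $f\in L^1$ whose solutions satisfy $\|u_m(1)-u_\infty\|_1\ge\ve_m$ for all large $m$.

{\rm (b)} Let $\omega$ be continuous, concave and increasing on $[0,1]$, with $\omega(0)=0$. There are $c,C>0$ such that for every large $m$ some datum $0\le f\le1$, of mass between $1/2$ and $1$, satisfies $\Theta_f\le C\omega$ and
$$
\|u_m(1)-u_\infty\|_1\ge c\inf_{0<\delta\le1/m}\Big(\omega(\delta)+\frac{\log(1/\delta)}m\Big).
$$
\end{prop}

\proof If $0\le f\le1$, then $u_\infty=f$. For $0<a<1$ we have $|D_e(u-a)_+|\le|D_eu^m|/(ma^{m-1})$. So \eqref{modp} gives
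\begin{equation}\label{lower}
\|D_e(f-a)_+\|_1\le2\|u_m(1)-f\|_1+Cm^{-2}a^{1-m}|e|^\theta .
\end{equation}

(a) For a characteristic function, the choice $a=1/2$ yields
$$
\Theta_f(4^{-m/\theta})\le4\|u_m(1)-f\|_1+C2^{-m}.
$$
So it suffices to make $\Theta_f$ decay slowly enough. Take sets of measure $2^{-j}$ in well separated unit cubes, the $j$-th set being made of slabs of width $\delta_j$ separated by gaps of width $\delta_j$. For their union, $\Theta_f(\delta)\ge2^{-j}$ when $\delta\ge\delta_j$. The $\delta_j$ may tend to $0$ as fast as we wish.

(b) Let $\delta\in(0,1)$ solve $\omega(\delta)=\log(1/\delta)/m$. If $\delta\ge1/m$, the infimum is at most $2\log m/m$. Then the characteristic function of the unit cube works, since its error is at least $2(1-b_m(1))$.

If $\delta<1/m$, the infimum is at most $2\omega(\delta)$. Put $\ve=\theta\omega(\delta)/4$ and $a=1-\ve$. For large $m$ we have $\theta\log m/(4m)\le\ve\le1/2$. Let $f$ vanish outside the unit cube, and take inside it the values $1$ and $a$ alternately on slabs of width $\delta$. By the concavity of $\omega$,
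$$
\Theta_f(r)\le Cr+C\ve\min\{1,r/\delta\}\le C\omega(r).
$$
Let $e$ be normal to the slabs, with $|e|=\delta$. The left-hand side of \eqref{lower} is at least $\ve/2$, while $a^{1-m}\le e^{2\ve m}=\delta^{-\theta/2}$. Hence $\|u_m(1)-f\|_1\ge\ve/4-Cm^{-2}\ge\ve/8$. \qed

\subsection{The Wasserstein distance for the standard PME}

\begin{thm}
Let $s=1$, and let $\mu$ be a probability measure with finite second moment. For every $t>0$,
$$
\lim_{m\to\infty}\frac m{\log m}\,W_2(u_m(t),u_\infty)=\|\nabla T\|_2 .
$$
\end{thm}

\proof We use two known inequalities for bounded probability densities $\rho_0,\rho_1$ with finite second moments and with $\rho_0-\rho_1=\Delta g$, $g\in H^1$:
\begin{equation}\label{W2}
\frac{\|\nabla g\|_2}{\max_i\|\rho_i\|_\infty^{1/2}}\le W_2(\rho_0,\rho_1)\le\int_0^1\Big(\int\frac{|\nabla g|^2}{(1-\sigma)\rho_0+\sigma\rho_1}\,dx\Big)^{1/2}d\sigma .
\end{equation}
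The first is due to Loeper \cite{Lo}. The second is the length bound for solutions of the continuity equation \cite[Theorem 8.3.1]{AGS}. The second moments are finite in our case, by \eqref{inteq} and \eqref{OP}. The lower bound in the theorem follows from \eqref{W2} and Theorem \ref{t.exp}(b). For the upper bound, let $u=u_m(t)$, $b=b_m(t)<1$ and $m\ge9$.

(i) {\sl From $u$ to $U_b$.} Let $g=h(t)-H_b$, $z=g/(2tb^m)$ and $\ve=2/(m-1)$. By \eqref{point}, $z\le e^{-\Lambda/2}$, and so $b/u\le z^{-\ve}$. Test $-\Delta g=U_b-u\le b-u$ with $(z+r)^{1-\ve}-r^{1-\ve}$ and let $r\to0$. Since $\nabla g=0$ a.e.\ on $\{g=0\}$, we get
$$
\int\frac{|\nabla g|^2}{u}\le\frac{2tb^{m-1}}{1-\ve}\int z^{1-\ve}(b-u)\le\frac{4tb^{m-1}}{m-1}\int b\,\Lambda e^{-\Lambda/4}\le\frac{Ctb^{m-1}}{m-1}.
$$
The last step uses $be^{-\Lambda/8}\le u$. By \eqref{defb} and \eqref{W2}, $W_2(u,U_b)\le C/m$.

(ii) {\sl From $U_b$ to $u_\infty$.} Now $g=(1-b)g_{b,1}$, and $\nabla g$ vanishes outside $\{U_b=b\}$. On that set, $(1-\sigma)u_\infty+\sigma U_b$ is at least $b$ in $E$ and at least $\sigma b$ outside $E$. So
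$$
W_2(U_b,u_\infty)\le\frac{1-b}{\sqrt b}\,\Big(\|\nabla g_{b,1}\|_{L^2(E)}+2\|\nabla g_{b,1}\|_{L^2(E^c)}\Big).
$$
By Lemma \ref{l.der} the bracket tends to $\|\nabla T\|_2$. Conclude by \eqref{basym}. \qed

\section{Consequence for symmetrization}\label{s.symm}

The best constant in the smoothing effect is determined by the supremum $\mathcal K_m$, over all data and all times, of the quantity
$$
J_m(\mu,t)=(m-1)t\,M^{-2s/N}\,\|u_m(t)\|_\infty^{\,m-1+2s/N}.
$$
For the PME, and for the fractional equation in the fast diffusion range \cite{VV}, symmetrization shows that the Barenblatt solution is extremal. It is shown in \cite{V} that concentration comparison fails for $s<1$ and large $m$. We prove that even the comparison of maxima fails, and we find data that are asymptotically extremal.

\begin{thm}
We have $\mathcal K_m\to\mathcal K_\infty:=c_{N,s}|B_1|^{-2s/N}$. If $\mu$ is the characteristic function of a ball, then $J_m(\mu,t)\to\mathcal K_\infty$ for every $t>0$. If $s<1$, then $\lim J_m(M\delta_0,t)<\mathcal K_\infty$. Hence for $s<1$ and large $m$ the Barenblatt solution is not extremal.
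\end{thm}

\proof (i) {\sl Upper bound.} Let $X$ be the process with transition semigroup $P_\tau$, and let $\tau_O$ be its exit time from an open set $O$ of finite measure. The expectation of $\tau_O$, for any starting point, is at most that of the exit time from a ball of the same measure, starting at the centre \cite{BM}. By \cite{Ge} the latter equals $\mathcal K_\infty|O|^{2s/N}$.

Let $a=\|u(t)\|_\infty$ and $O=\{p>\|p\|_\infty/m\}$. Then $O$ is open and $|O|\le m^{1/m}M/a$. By \eqref{sub}, $p(X_\tau)+a\tau$ is a submartingale. Stopping it at $\tau_O$ we obtain
$$
\|p\|_\infty\le\|p\|_\infty/m+a\,\mathcal K_\infty|O|^{2s/N}.
$$
Since $\|p\|_\infty=(m-1)t\,a^m$, this says that $\mathcal K_m\le\frac m{m-1}\,m^{2s/(Nm)}\,\mathcal K_\infty$.

(ii) {\sl Particular data.} Suppose that $E$ is a ball. Theorem \ref{t.exp}(a) and \eqref{getoor} give $\|u_m(t)\|_\infty\to1$ and
$$
J_m(\mu,t)\to\mathcal K_\infty\,(|E|/M)^{2s/N}.
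$$
For the characteristic function of a ball, $|E|=M$. For $\mu=M\delta_0$ and $s<1$, the function $H\ge0$ is nonzero and vanishes outside $E$. So $u_\infty=-LH>0$ outside $\overline E$, which is the tail found in \cite{V}. Hence $|E|<M$. \qed

\section*{Comments and open problems}

\noindent - When $T$ vanishes on a part of $E$ of positive measure and $\Theta_\mu$ decays like a power, Theorem \ref{t.L1} gives the exact order of the $L^1$ error but not the constant. The constants in $\Hm$ and $W_2$ are determined in all cases.

\medskip

\noindent - The proofs use the one-sided bound \eqref{BC} and the minimality of $H_\lambda$. They do not cover data of changing sign or equations with a drift. In particular, the question of \cite{PS} with a confining potential is not settled here.

\medskip

\noindent - We do not know whether, for $s<1$, the Barenblatt solution fails to be extremal for every $m>1$.

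\end{document}
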